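\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{jacothm}{Theorem (\cite[Theorem 2.1]{Ja72})}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{bookprop}{Proposition~\ref{prop:book}}
\newtheorem*{allthm}{Theorem~\ref{thm:all}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Co-rank of homology handlebody groups via plane rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The co-rank of a group is the largest rank of a free quotient. Harvey and Tweedy proved that in every genus $g\geq 1$ there is a $3$-dimensional homology handlebody whose fundamental group has co-rank $\lceil g/2\rceil$. We give a short, elementary proof. It uses one building block, made from a thickened pair of pants and three solid tori. The co-rank of its group is found from the fact that a map commuting with a rotation of the plane fixes the center of that rotation. No diagrams, Alexander modules, cancellation arguments or computer calculations are needed. As a supplement, we use the same block to realize every co-rank from $1$ to $g$, which answers two questions of Harvey and Tweedy.
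\end{abstract}

\maketitle

\section{Introduction}

Throughout, $3$-manifolds are compact, connected and orientable, and homology has integer coefficients. A $3$-manifold is a \textbf{homology handlebody of genus $g$} if it has the homology of a wedge of $g$ circles. By a theorem of J. Stallings \cite{St65}, its fundamental group then has the same lower central series quotients as the free group of rank $g$. We are concerned with how large an actual free quotient of this group must be.

\begin{definition}
The \textbf{co-rank} of a finitely generated group is the largest rank of a free group onto which it maps. The \textbf{cut number} $c(M)$ of a $3$-manifold $M$ is the largest number of disjoint, connected, two-sided, properly embedded compact surfaces whose union has connected complement.
\end{definition}

Transversality for maps to a wedge of circles identifies the two notions, and we pass freely between them.

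\begin{jacothm}
The cut number of a $3$-manifold equals the co-rank of its fundamental group.
\end{jacothm}

In particular, the cut number of a homology handlebody of genus $g\geq 1$ lies between $1$ and $g$. The purpose of this article is to give a simple proof of the following result of S. Harvey and E. Tweedy \cite{HT}.

\begin{mainthm}
Every genus $g\geq 1$ is realized by a compact, connected, orientable $3$-dimensional homology handlebody $Y_g$ with $c(Y_g)=\lceil g/2\rceil$.
\end{mainthm}

The proof in \cite{HT} takes boundary connected sums of two examples: Thurston's tripus in genus $2$, and a string link complement in genus $3$. For each, a Wirtinger presentation is converted into a presentation of an Alexander module, which is shown to be torsion-free but not free. In genus $3$ this uses a computer.

We keep the boundary connected sums. The genus $3$ example can be avoided by allowing a solid torus as a summand, so the substance of the theorem is the existence of a genus $2$ example with cut number $1$. Such examples go back to W. Jaco \cite{Ja71}. R. Benedetti and R. Frigerio \cite{BF}, following S. Suzuki, detect them by elementary ideals of the Alexander module. Our main simplification is in this step. We choose a manifold whose group is visible from its construction, and rule out a free quotient of rank $2$ by letting it act on the plane.

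\begin{bookprop}
There is a homology handlebody $B$ of genus $2$ with
$\pi_1(B)\cong\langle x,y,z\mid x^2y^2=z^3\rangle$ and $c(B)=1$.
\end{bookprop}

\begin{remark}
The manifold $B$ is a book of $I$-bundles, a standard construction, and its group is one of G. Baumslag's parafree groups; see \cite{Ba05}. That this group has co-rank $1$ is known: it follows from the theorem of R. Lyndon and M.-P. Sch\"utzenberger \cite{LS} that solutions of $x^py^q=z^r$ in a free group commute when $p,q,r\geq 2$. We use neither that theorem nor the combinatorics of words behind it. Affine actions on $\mathbb{C}$ have been tied to Alexander invariants since the work of G. Burde \cite{Bu67} and G. de Rham \cite{dR67}. Our argument may thus be viewed as a geometric counterpart of the obstructions in \cite{BF,HT}, in which no module or ideal has to be computed.
\end{remark}

Harvey and Tweedy ask whether a homology handlebody of genus $g\geq 3$ always has cut number at least $2$, and whether $\lceil g/2\rceil$ is a lower bound in genus $g$ \cite[Questions 1.4 and 1.5]{HT}. Both answers are negative. We show this in Subsection~\ref{sec:all}, which is not needed for Theorem~\ref{thm:main}.

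\begin{allthm}
Whenever $1\leq k\leq g$, some homology handlebody of genus $g$ has cut number $k$.
\end{allthm}

\section{Main Theorem}

We first assemble the manifolds $Y_g$. The two facts that we use are proved in Subsections~\ref{sec:prelim} and~\ref{sec:book}.

\begin{theorem}\label{thm:main}
Every genus $g\geq 1$ is realized by a compact, connected, orientable $3$-dimensional homology handlebody $Y_g$ with $c(Y_g)=\lceil g/2\rceil$.
\end{theorem}

\begin{proof}
Write $g=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Let $Y_g$ be a boundary connected sum of $\epsilon$ solid tori and $m$ copies of the manifold $B$ of Proposition~\ref{prop:book}. It is homotopy equivalent to the wedge of its summands, so it is a homology handlebody of genus $2m+\epsilon$. Its group is a free product of $m+\epsilon$ groups of co-rank $1$. Lemma~\ref{lem:add} gives $c(Y_g)=m+\epsilon=\lceil g/2\rceil$.
\end{proof}

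\subsection{A preliminary lemma}\label{sec:prelim}

Additivity of co-rank is classical \cite[Theorem 3.2]{Ja72}. We recall the argument.

\begin{lemma}\label{lem:add}
If finitely generated groups $G_1$ and $G_2$ have co-ranks $k_1$ and $k_2$, then $G_1*G_2$ has co-rank $k_1+k_2$.
\end{lemma}

\begin{proof}
The free product of free quotients of $G_1$ and $G_2$ is a free quotient of $G_1*G_2$, which gives the lower bound. Conversely, let $G_1*G_2$ map onto a free group $F$. The image of $G_i$ is a subgroup of $F$, hence free, hence of rank at most $k_i$. The two images generate $F$, so $F$ has rank at most $k_1+k_2$.
\end{proof}

\subsection{A genus-2 homology handlebody with cut number equal to 1}\label{sec:book}

Let $P$ be a disk with two holes. Its group is free on two elements $u,v$ such that the boundary circles represent $u$, $v$ and $uv$. Form $B$ by gluing a solid torus to $P\times I$ along each of the three annuli of $\partial P\times I$. On the boundary of the solid torus, the gluing annulus is a neighborhood of a simple closed curve running once in the meridional direction and $n$ times in the longitudinal direction. We take $n=2,2,3$ for $u,v,uv$ respectively. The result is a compact, connected, orientable $3$-manifold with non-empty boundary.

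\begin{proposition}\label{prop:book}
The manifold $B$ is a homology handlebody of genus $2$ with
$\pi_1(B)\cong\langle x,y,z\mid x^2y^2=z^3\rangle$ and $c(B)=1$.
\end{proposition}

\begin{proof}
By van Kampen's theorem, the solid tori add generators $x,y,z$ and relations $u=x^2$, $v=y^2$, $uv=z^3$. This gives the presentation, and so $H_1(B)\cong\mathbb{Z}^3/\langle(2,2,-3)\rangle\cong\mathbb{Z}^2$. Since $B$ has boundary, it is homotopy equivalent to a $2$-complex. Thus $H_3(B)=0$ and $H_2(B)$ is free abelian, and $\chi(B)=\chi(P)=-1$ forces $H_2(B)=0$. Hence $B$ is a homology handlebody of genus $2$, and $c(B)$ is $1$ or $2$.

Suppose that $\pi_1(B)$ maps onto a free group $F$ with basis $a,b$. We keep the names $x,y,z$ for the images of the generators. The induced map of abelianizations is a surjection $\mathbb{Z}^2\to\mathbb{Z}^2$, so it is an isomorphism. Therefore every triple $(\alpha,\beta,\gamma)$ of unit complex numbers with $\alpha^2\beta^2=\gamma^3$ determines a homomorphism $\lambda:F\to S^1$ with these values on $x,y,z$. We write $\lambda=(\alpha,\beta,\gamma)$. Put
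\[
\zeta=e^{\pi i/3},\qquad \lambda_0=(-1,-1,\zeta^2).
\]
As $\lambda_0$ is non-trivial, we may assume that $\lambda_0(a)\neq 1$.

Since $F$ is free, each $\lambda$ gives an action of $F$ on $\mathbb{C}$ by
\[
a\cdot w=\lambda(a)w,\qquad b\cdot w=\lambda(b)w+1 .
\]
Any $h\in F$ acts by a map of the form $w\mapsto\lambda(h)w+\tau$. Its coefficients depend continuously on $(\alpha,\beta,\gamma)$, because $\lambda(a)$ and $\lambda(b)$ are monomials in $\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}$. If $\lambda(h)\neq1$, this map is a rotation. Its center is its only fixed point, and so is fixed by every map that commutes with it.

Take $\lambda=(-1,t^3,t^2)$, where $|t|=1$ and $t^6\neq 1$. Then $x$ acts as a half-turn and $x^2$ as the identity. So $y^2$ and $z^3$ act as the same rotation, which is non-trivial since $t^6\neq1$. The rotations $y$ and $z$ both commute with it. They therefore share its center, and commute with each other. Letting $t\to\zeta$, we see that $y$ and $z$ commute in the action given by $\lambda_0$. The same argument with $\lambda=(t^3,-1,t^2)$ shows that $x$ and $z$ commute in that action as well.

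Thus, in the action given by $\lambda_0$, the center of the non-trivial rotation $z$ is fixed by $x$, $y$ and $z$, and hence by all of $F$. But $a$ fixes only $0$, and $b$ sends $0$ to $1$. This contradiction shows that $c(B)=1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Homology handlebodies with any prescribed cut number}\label{sec:all}

Smaller cut numbers arise if the copies of $B$ are placed in the interior of a handlebody. We use Lagrangian-preserving surgery, in the sense of E. Auclair and C. Lescop \cite{AL}. This operation is well known to preserve homology, and we include the verification.

\begin{lemma}\label{lem:glue}
Let $V$ be a handlebody of genus $2$. One can identify $\partial V$ and $\partial B$ with a single surface $\Sigma$ so that there is an isomorphism $H_*(V)\cong H_*(B)$ commuting with the maps from $H_*(\Sigma)$.
\end{lemma}

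\begin{proof}
By duality, $H_1(B,\partial B)\cong H^2(B)=0$. So $\partial B$ is connected and $H_1(\partial B)\to H_1(B)$ is onto. The genus of $\partial B$ is $2$, since $\chi(\partial B)=2\chi(B)=-2$. The kernel $L$ of this surjection is therefore a direct summand of rank $2$. The intersection form vanishes on $L$, as its elements bound in $B$, so a basis of $L$ extends to a symplectic basis of $H_1(\partial B)$.

Every symplectic automorphism of the first homology of a closed oriented surface is induced by a homeomorphism \cite[Theorem 6.4]{FM}. Hence there is a homeomorphism $\partial V\to\partial B$ carrying the span of the meridians of $V$ onto $L$. Under this identification, $H_1(V)$ and $H_1(B)$ are both $H_1(\Sigma)/L$. The other degrees are immediate.
\end{proof}

\begin{theorem}\label{thm:all}
Whenever $1\leq k\leq g$, some homology handlebody of genus $g$ has cut number $k$.
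\end{theorem}

\begin{proof}
By Lemma~\ref{lem:add}, boundary connected sum with a solid torus raises both the genus and the cut number by $1$. So it suffices to treat $k=1$.

Let $W$ be a handlebody of genus $g$, and let $h_1,\dots,h_g$ be a basis of $\pi_1(W)$. For each pair $i<j$, choose a wedge of two circles in the interior of $W$ whose loops represent $h_i$ and $h_j$ when its vertex is joined to the basepoint by a suitable path. By general position, we may take these graphs to be embedded and disjoint. Let $V_{ij}$ be disjoint regular neighborhoods of them, let $\Sigma_{ij}=\partial V_{ij}$, and let $X$ be the connected manifold obtained from $W$ by deleting the interiors of the $V_{ij}$. Form $Y$ by gluing a copy $B_{ij}$ of $B$ to $X$ along each $\Sigma_{ij}$, as in Lemma~\ref{lem:glue}. Then $Y$ is compact, connected and orientable.

The lemma identifies the Mayer--Vietoris map
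\[
f_n:\bigoplus H_n(\Sigma_{ij})\longrightarrow H_n(X)\oplus\bigoplus H_n(V_{ij})
\]
for $W$ with the corresponding map for $Y$. So $H_n(W)$ and $H_n(Y)$ each contain $\operatorname{coker}f_n$ with quotient $\ker f_{n-1}$. Since $f_0$ is injective, $H_1(Y)\cong H_1(W)$. For $n\geq2$ we have $H_n(W)=0$, and hence $H_n(Y)=0$. Thus $Y$ is a homology handlebody of genus $g$, and $c(Y)\geq1$.

Now let $\phi:\pi_1(Y)\to F$ be a surjection onto a free group. Join each $\Sigma_{ij}$ to a common basepoint by a path in $X$. By Proposition~\ref{prop:book}, the restriction of $\phi$ to $\pi_1(B_{ij})$ has cyclic image, so it factors through $H_1(B_{ij})$. The composition
\[
\pi_1(V_{ij})\longrightarrow H_1(V_{ij})\cong H_1(B_{ij})\longrightarrow F
\]
has the same cyclic image and agrees with $\phi$ on $\pi_1(\Sigma_{ij})$. By van Kampen's theorem, these maps combine with the restriction of $\phi$ to $\pi_1(X)$ to give a homomorphism $\psi:\pi_1(W)\to F$. It is onto, since corresponding pieces of $W$ and $Y$ have the same images in $F$.

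The image of $\pi_1(V_{ij})$ in $\pi_1(W)$ is conjugate to $\langle h_i,h_j\rangle$, and $\psi$ takes it to a cyclic group. So $\psi(h_i)$ and $\psi(h_j)$ commute for all $i<j$. Therefore $F$ is abelian, and $c(Y)=1$.
\end{proof}

\begin{remark}
For this manifold $Y$, the group $G=\pi_1(Y)$ is finitely presented and has $H_1(G)\cong\mathbb{Z}^g$. Also $H_2(G)=0$, as it is a quotient of $H_2(Y)$. Since $G$ has no non-abelian free quotient, the group-theoretic form of \cite[Question 1.4]{HT} has a negative answer too.
\end{remark}

\end{document}
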